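\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{probnumber}{Problem}
\newtheorem{thm2}{Theorem}

\newcommand\Ucal{\mathcal{U}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\res}{\upharpoonright}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\CH}{\textsf{CH}}

\begin{document}

\title[Open Graphs, Countryman Lines, and CH]{Open Graphs on Trees, Countryman Lines, and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krueger and Martinez Mendoza showed that the Continuum Hypothesis (\CH) is consistent with the compatibility of all Countryman lines, and also with $\Ucal(T)$ being an ultrafilter for every coherent Aronszajn tree $T$. We give a short proof of both theorems at once. They follow from a dichotomy for open graphs on $\omega_1$-trees, which we force together with \CH\ using a poset of countable cliques and countable sets of promises, ordered by reverse inclusion.
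\end{abstract}

\maketitle

\section{Introduction}

An uncountable linear order $L$ is a \emph{Countryman line} if countably many chains of the componentwise order cover $L^2$. Two linear orders are \emph{compatible} if some uncountable suborder of one is isomorphic or anti-isomorphic to a suborder of the other. Shelah \cite{shelahcountryman} constructed a Countryman line, and conjectured that consistently all Countryman lines are compatible. Todor\v{c}evi\'{c} derived this statement from the Proper Forcing Axiom (see \cite{todorbook} and the account in \cite{KM}), and it is one ingredient of Moore's five element basis theorem \cite{basis}. Martin's axiom does not suffice, by recent work of Polymeris \cite{polymeris} and of Moore and Todor\v{c}evi\'{c} \cite{MT}.

A related statement concerns a coherent Aronszajn tree $T$ and the family $\Ucal(T)$ of those subsets of $\omega_1$ which contain all splitting levels of some uncountable antichain of $T$. Todor\v{c}evi\'{c} \cite[Th.\ 4.1.13]{todorbook} showed that $\Ucal(T)$ is an ultrafilter under $\textsf{MA}_{\omega_1}$. Krueger and Martinez Mendoza \cite{KM} proved that neither statement requires the failure of \CH.

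\begin{thm2}[\cite{KM}] \label{main 1}
If \textsf{ZFC} is consistent, then it has a model of \CH\ in which all Countryman lines are pairwise compatible.
\end{thm2}

\begin{thm2}[\cite{KM}] \label{main 2}
If \textsf{ZFC} is consistent, then it has a model of \CH\ in which $\Ucal(T)$ is an ultrafilter whenever $T \subseteq {}^{<\omega_1}\omega$ is a coherent Aronszajn tree.
\end{thm2}

The purpose of this article is to give a simpler proof of these theorems. An \emph{open graph} on a tree $T$ is a symmetric irreflexive relation $E$ on $T$ such that $x \E y$, $x \le_T x'$, and $y \le_T y'$ together imply $x' \E y'$. Let $T^{\otimes n}$ be the tree of $n$-tuples of nodes of equal height. Call $P \subseteq T^{\otimes n}$ \emph{independent} if there are no $a, b \in P$ with $a_i \E b_i$ for all $i < n$. By a \emph{subtree} we always mean an uncountable downwards closed subset. Consider the following dichotomy.

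\begin{enumerate}
\item[$(*)$] For every open graph $E$ on an $\omega_1$-tree $T$, either $E$ has an uncountable clique, or $T^{\otimes n}$ has an independent subtree for some $0 < n < \omega$.
\end{enumerate}

\begin{thm2} \label{main 3}
If \textsf{ZFC} is consistent, then so is $\textsf{ZFC} + \CH + (*)$.
\end{thm2}

Short combinatorial arguments show that $(*)$ implies both the statement about Countryman lines and the statement about $\Ucal(T)$. So Theorems \ref{main 1} and \ref{main 2} follow from Theorem \ref{main 3}, and hold in the same model.

The proof in \cite{KM} uses a separate poset for each theorem, interleaved with a third poset which specializes Aronszajn trees. A condition carries a function defined on whole levels of a tree, which has to fulfill a countable set of promises at its top level. Much of the work goes into extending this function and into showing that a new promise can be added. We discard the function. Our conditions only assert that one tuple can be selected from each promise so that, together with a given countable set of nodes, the result is a clique. The selection is not part of the condition, and the ordering ignores it. There is then no level-by-level extension to carry out, and adding a promise is immediate from the definition. One recursion gives all three properties needed for the iteration, whose verification in \cite{KM} is referred to other sources. We also need neither special trees nor lexicographical representations of lines. Beyond textbook facts, we quote only Shelah's general iteration theorems.

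Several of the ideas come from earlier work. Promises, and the device of turning the counterexamples to a density statement into a promise (Lemma \ref{dense sets}), are due to Shelah \cite[Ch.\ V, Sec.\ 6]{shelahbook}. They were developed in \cite{AS2, minimal, jk}, and the device appears in \cite[Lems.\ 9.4, 16.4]{KM}. Keeping track of finitely many branches while building a generic filter, as we do in Section \ref{Generic Filters}, belongs to the same method. The second alternative of $(*)$ abstracts the obstruction which is ruled out in \cite[Props.\ 5.2, 12.2]{KM}. The form of $(*)$ is modeled on the open coloring axioms \cite{ARS, partition}, and the plan of forcing one dichotomy with \CH\ and then applying it follows Abraham and Todor\v{c}evi\'{c} \cite{AT}.

Section \ref{Background} fixes notation and states the iteration theorems. Sections \ref{Lines} and \ref{Ultrafilter} contain the two applications of $(*)$. Sections \ref{Poset}--\ref{Iteration}, which do not depend on these applications, prove Theorem \ref{main 3}. We close with some remarks in Section \ref{Remarks}.

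\section{Background on Trees and Iterated Forcing} \label{Background}

An \emph{$\omega_1$-tree} is a tree of height $\omega_1$ whose levels are countable. We impose no normality requirements. Such a tree is \emph{Aronszajn} if all of its chains are countable. We write $T_\alpha$ for level $\alpha$ of $T$, $T \res \alpha$ for the set of nodes of height less than $\alpha$, and $x \res \alpha$ for the node of height $\alpha$ below $x$. A \emph{tuple} is a finite sequence $a = (a_0,\ldots,a_{n-1})$ of nodes of the same height. Tuples are ordered and restricted componentwise, and we identify $T^{\otimes 1}$ with $T$. Note that nodes which are adjacent in an open graph are incomparable.

A subtree $P$ is \emph{pruned} if each of its elements has extensions in $P$ on every higher level. For a downwards closed subset $W$ of an $\omega_1$-tree, let $W^\circ$ be the set of elements of $W$ with uncountably many extensions in $W$. Because levels are countable, $W^\circ$ is a pruned subtree whenever $W$ is uncountable.

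Let $\q$ be a poset and let $\theta$ be a sufficiently large regular cardinal. A \emph{model} is a countable $M \prec H(\theta)$ with $\q \in M$. For $p \in \q \cap M$, $\Gen(M,p)$ is the set of filters on $\q \cap M$ which contain $p$ and meet every dense set in $M$. A condition $q$ is a \emph{total master condition} for $M$ if for each dense $D \in M$ there is $r \in D \cap M$ with $q \le r$. A \emph{tower} is a continuous increasing sequence $\langle M_i : i \le \rho \rangle$ of models, where $\rho < \omega_1$ and $\langle M_j : j \le i \rangle \in M_{i+1}$ for all $i < \rho$. We use three properties from \cite[Chs.\ V, VIII]{shelahbook}; see also \cite{abraham} and \cite[Sec.\ 2.1]{golshani}.

\begin{enumerate}[(I)]
\item $\q$ is \emph{$(<\!\omega_1)$-proper} if for each tower $\langle M_i : i \le \rho \rangle$, every $p \in \q \cap M_0$ has an extension which is $(M_i,\q)$-generic for all $i \le \rho$.

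\item $\q$ is \emph{Dee-complete} (for a simple $\aleph_1$-completeness system) if there is a second order formula $\psi$ such that for each model $M$ and each $p \in \q \cap M$, the sets
\[
A_u = \{ G \in \Gen(M,p) : (M,\in,\q,p) \models \psi(G,u) \} \qquad (u \subseteq M)
\]
satisfy:\footnote{Some accounts ask for the system to be defined on all countable transitive structures. Since (a) is itself a second order property of the structure, one can let $A_u = \Gen(M,p)$ wherever it fails.}
\begin{enumerate}[(a)]
\item any countably many of them have a common element;
\item for some $u$, every member of $A_u$ has a lower bound in $\q$.
\end{enumerate}

\item $\q$ has the \emph{$\omega_2$-p.i.c.}\ provided that the following holds. If $h : M \to N$ is an isomorphism of models which fixes $M \cap N$ pointwise and $p \in \q \cap M$, then there is $q \le p, h(p)$ which is generic for both $M$ and $N$, and which forces that $r \in \dot G \Leftrightarrow h(r) \in \dot G$ for all $r \in \q \cap M$. (The definition \cite[Ch.\ VIII, Def.\ 2.1]{shelahbook} demands this only for certain triples $M$, $N$, $h$.)
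\end{enumerate}

\begin{thm}[Shelah \cite{shelahbook}] \label{iteration theorem}
Let $\p$ be a countable support iteration of proper forcings. Then $\p$ is proper, and moreover:
\begin{enumerate}
\item if each iterand is forced to be $(<\!\omega_1)$-proper and Dee-complete, then $\p$ adds no reals \textup{(Ch.\ V, Th.\ 7.1)};
\item if \CH\ holds, the length is at most $\omega_2$, and each iterand is forced to have the $\omega_2$-p.i.c., then $\p$ is $\omega_2$-c.c.\ \textup{(Ch.\ VIII, Lem.\ 2.4)}.
\end{enumerate}
\end{thm}

\section{Compatible Countryman Lines} \label{Lines}

Let $L$ be a Countryman line. It is a classical fact that $L$ contains no copy of $\omega_1$, of its converse, or of an uncountable set of reals \cite[Th.\ 5.4]{todortrees}. In particular, each subset of $L$ has a countable subset which is both cofinal and coinitial in it.

For a countable set $D \subseteq L$, a \emph{component} of $L \setminus D$ is a maximal convex subset of $L$ which is disjoint from $D$. There are only countably many components. Indeed, distinct components are separated by a point of $D$. So if $\langle d_k \rangle$ enumerates $D$, then $x \mapsto \sum \{ 2^{-k} : d_k <_L x \}$ embeds into the reals any set which has one point in each component. For sets $I$ and $I'$, we write $I < I'$ if every point of $I$ is below every point of $I'$.

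\begin{lemma} \label{line lemma}
There is an increasing sequence $\langle D^L_\alpha : \alpha < \omega_1 \rangle$ of countable subsets of $L$ with the following property. Let $0 < n < \omega$, let $S \subseteq \omega_1$ be uncountable, and for each $\alpha \in S$ let $I^\alpha_0,\ldots,I^\alpha_{n-1}$ be components of $L \setminus D^L_{\alpha+1}$. Then there is an uncountable $S' \subseteq S$ such that for distinct $\alpha, \beta \in S'$, either $I^\alpha_i < I^\beta_i$ for all $i < n$, or $I^\beta_i < I^\alpha_i$ for all $i < n$.
\end{lemma}

\begin{proof}
Start with the empty set and take unions at limits. To obtain $D^L_{\alpha+1}$, add to $D^L_\alpha$ a countable cofinal and coinitial subset of each component of $L \setminus D^L_\alpha$.

Each $I^\alpha_i$ is contained in a component of $L \setminus D^L_\alpha$, and that component has points $l^\alpha_i, r^\alpha_i \in D^L_{\alpha+1}$ with $I^\alpha_i \subseteq [l^\alpha_i,r^\alpha_i]$. The interval $[l^\alpha_i,r^\alpha_i]$ is disjoint from $D^L_\alpha$. So for $\alpha < \beta$ in $S$, neither $l^\alpha_i$ nor $r^\alpha_i$ belongs to $[l^\beta_i,r^\beta_i]$. In particular, $l^\alpha_0 \ne l^\beta_0$.

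As $L$ is Countryman, there is an uncountable $S' \subseteq S$ such that for each $i < n$, both $\{ (l^\alpha_0,l^\alpha_i) : \alpha \in S' \}$ and $\{ (l^\alpha_0,r^\alpha_i) : \alpha \in S' \}$ are chains in $L^2$. Let $\alpha < \beta$ be in $S'$. If $l^\alpha_0 < l^\beta_0$, then for all $i$ we have $r^\alpha_i \le r^\beta_i$, and therefore $r^\alpha_i < l^\beta_i$. If $l^\beta_0 < l^\alpha_0$, then for all $i$ we have $l^\beta_i \le l^\alpha_i$, and therefore $r^\beta_i < l^\alpha_i$.
\end{proof}

\begin{prop} \label{lines compatible}
If $(*)$ holds, then all Countryman lines are pairwise compatible.
\end{prop}

\begin{proof}
Let $L$ and $J$ be Countryman lines. Let $T$ consist of the triples $(\alpha,I,K)$, where $\alpha < \omega_1$, $I$ is a component of $L \setminus D^L_\alpha$, and $K$ is a component of $J \setminus D^J_\alpha$. Put $(\alpha,I,K) \le_T (\beta,I',K')$ if $\alpha \le \beta$, $I' \subseteq I$, and $K' \subseteq K$. This is an $\omega_1$-tree in which $(\alpha,I,K)$ has height $\alpha$. Define an open graph by making $(\alpha,I,K)$ and $(\beta,I',K')$ adjacent when
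\[
(I < I' \text{ and } K < K') \quad \text{or} \quad (I' < I \text{ and } K' < K).
\]

If there is an uncountable clique, choose a point of $I \times K$ for each of its members $(\alpha,I,K)$. These points form an isomorphism between uncountable suborders of $L$ and $J$.

Otherwise, some $T^{\otimes n}$ has an independent subtree $P$. For each $\alpha < \omega_1$, choose a tuple in $P_{\alpha+1}$, with entries $(\alpha+1,I^\alpha_i,K^\alpha_i)$ for $i < n$. Apply Lemma \ref{line lemma} to $L$ and then to $J$, obtaining an uncountable set $S$ which works for both. Suppose that $\alpha, \beta \in S$ and $I^\alpha_0 < I^\beta_0$. Then $I^\alpha_i < I^\beta_i$ for all $i$. As $P$ is independent, it is not the case that $K^\alpha_i < K^\beta_i$ for all $i$. Hence $K^\beta_0 < K^\alpha_0$. Choosing a point of $I^\alpha_0 \times K^\alpha_0$ for each $\alpha \in S$ therefore gives an anti-isomorphism between uncountable suborders of $L$ and $J$.
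\end{proof}

\section{The Ultrafilter $\Ucal(T)$} \label{Ultrafilter}

Let $T$ be an Aronszajn subtree of ${}^{<\omega_1}\omega$ which is \emph{coherent}, meaning that any two nodes differ at only finitely many points of their common domain. For incomparable $x$ and $y$, $\Delta(x,y)$ is the first point at which they differ. It does not change when $x$ and $y$ are extended. For $W \subseteq T$, let
\[
\Delta(W) = \{ \Delta(x,y) : x, y \in W \text{ are incomparable} \}.
\]
Then $\Ucal(T)$ consists of the sets $X \subseteq \omega_1$ which contain $\Delta(A)$ for some uncountable antichain $A \subseteq T$. The next lemma is a form of a standard argument of Todor\v{c}evi\'{c} (compare \cite[Lems.\ 4.2.4, 4.2.5]{todorbook}).

\begin{lemma} \label{coherent lemma}
Let $0 < n < \omega$, and for each $\alpha < \omega_1$ let $a^\alpha \in T^{\otimes n}$ have height $\alpha$. Then there is an uncountable set $W \subseteq T$ such that for each $\xi \in \Delta(W)$, there are $\alpha$ and $\beta$ for which $a^\alpha_i$ and $a^\beta_i$ are incomparable and $\Delta(a^\alpha_i,a^\beta_i) = \xi$ for all $i < n$.
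\end{lemma}

\begin{proof}
For limit $\alpha$, the entries of $a^\alpha$ agree on some interval $[\gamma_\alpha,\alpha)$ with $\gamma_\alpha < \alpha$. By pressing down, there are $\gamma$ and a stationary set $S$ such that $\gamma_\alpha = \gamma$ for $\alpha \in S$ and $a^\alpha \res \gamma$ is constant on $S$. For $\alpha < \beta$ in $S$, the set $\{ \xi < \alpha : a^\alpha_i(\xi) \ne a^\beta_i(\xi) \}$ lies in $[\gamma,\alpha)$, and so does not depend on $i$. Let $W = \{ a^\alpha_0 : \alpha \in S \}$.
\end{proof}

\begin{prop} \label{ultrafilter}
If $(*)$ holds, then $\Ucal(T)$ is an ultrafilter.
\end{prop}

\begin{proof}
Let $U$ be a subtree of $T$ and let $X \subseteq \omega_1$. We claim that one of the following holds:
\begin{enumerate}[(a)]
\item there is an uncountable antichain $A \subseteq U$ with $\Delta(A) \subseteq X$;
\item there is an uncountable set $W \subseteq T$ with $\Delta(W) \cap X = \emptyset$.
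\end{enumerate}
Apply $(*)$ to the open graph on $U$ which joins $x$ and $y$ if they are incomparable and $\Delta(x,y) \in X$. An uncountable clique gives (a). If $P$ is an independent subtree of $U^{\otimes n}$, choose $a^\alpha \in P_\alpha$ for each $\alpha$. Then Lemma \ref{coherent lemma} gives (b).

When $X = \omega_1$, a set as in (b) would be an uncountable chain. So every subtree of $T$ contains an uncountable antichain. An uncountable set $W \subseteq T$ has the same $\Delta$-set as its downward closure, and it follows that $\Delta(W) \in \Ucal(T)$. The claim for $U = T$ now says that for every $X \subseteq \omega_1$, either $X$ or $\omega_1 \setminus X$ is in $\Ucal(T)$.

Clearly $\Ucal(T)$ is closed upwards and does not contain the empty set. Finally, let $A$ and $B$ be uncountable antichains. For each $\alpha$, choose $x_\alpha \in A$ and $y_\alpha \in B$ of height at least $\alpha$. Lemma \ref{coherent lemma}, applied to the pairs $(x_\alpha \res \alpha, y_\alpha \res \alpha)$, gives an uncountable $W$ with $\Delta(W) \subseteq \Delta(A) \cap \Delta(B)$. So $\Ucal(T)$ is closed under intersections.
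\end{proof}

\section{Promises and the Poset} \label{Poset}

Throughout this section and the next, $E$ is an open graph on an $\omega_1$-tree $T$, and \emph{no $T^{\otimes n}$ has an independent subtree}. We say that an indexed list of nodes is a clique if any two nodes with different indices are adjacent. Such a list has no repetitions.

\begin{defn}[Promises]
A \emph{promise} is a pruned subtree of $T^{\otimes n}$ for some $0 < n < \omega$.
\end{defn}

\begin{defn}[The Poset]
Let $\q = \q(T,E)$ consist of all pairs $p = (C_p,\Gamma_p)$ such that:
\begin{enumerate}
\item $C_p$ is a countable subset of $T$;
\item $\Gamma_p$ is a countable set of promises, one of which is $T^\circ$;
\item there are tuples $a^P \in P$, for $P \in \Gamma_p$, such that the nodes of $C_p$ and the entries of all the $a^P$, listed together, form a clique.
\end{enumerate}
Let $q \le p$ if $C_q \supseteq C_p$ and $\Gamma_q \supseteq \Gamma_p$.

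A family $\langle a^P : P \in \Gamma_p \rangle$ as in (3) is a \emph{selector} for $p$. A finite sequence $x$ of nodes \emph{fits} $p$ if, for some selector, the list in (3) remains a clique when the entries of $x$ are added to it.
\end{defn}

No relation is required between the heights of the various $a^P$. The largest condition is $(\emptyset,\{T^\circ\})$, and the empty sequence fits every condition. We regard $T$ and $E$ as recoverable from $\q$; formally, the pair $(T,E)$ can be attached to each condition.

\begin{lemma} \label{fitting}
Suppose that $x$ fits $p$.
\begin{enumerate}
\item $x$ fits every condition weaker than $p$. It still fits $p$ if its entries are permuted, deleted, or replaced by nodes above them.
\item If $x$ belongs to a promise $P$, then $(C_p,\Gamma_p \cup \{P\})$ is a condition. If $x$ is a single node, then $(C_p \cup \{x\},\Gamma_p)$ is a condition.
\item For each $P \in \Gamma_p$, there is $a \in P$ such that $x \cat a$ fits $p$.
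\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) are immediate from the definitions and the openness of $E$. For (3), fix a selector witnessing that $x$ fits $p$. The elements of $P$ comparable with $a^P$ form a subtree, which is not independent. So it contains tuples $a$ and $b$ with $a_i \E b_i$ for all $i$. These tuples are incomparable, and hence both lie above $a^P$. By openness, each entry of $a$ or $b$ is adjacent to everything to which the corresponding entry of $a^P$ is adjacent. In particular, $a_i \E a_j$, $b_i \E b_j$, and $a_i \E b_j$ for $i \ne j$. Replacing $a^P$ by $b$ thus gives a selector witnessing that $x \cat a$ fits $p$.
\end{proof}

\begin{lemma} \label{generic clique}
$\q$ adds a clique which contains nodes of height cofinal in $\omega_1^V$.
\end{lemma}

\begin{proof}
The union of the sets $C_p$ over a filter is a clique. Let $p \in \q$ and $\gamma < \omega_1$. By Lemma \ref{fitting}(3), some node of $T^\circ$ fits $p$. It has an extension $t$ of height above $\gamma$. By Lemma \ref{fitting}(1) and (2), $(C_p \cup \{t\},\Gamma_p)$ is a condition.
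\end{proof}

\begin{lemma}[Extending into Dense Sets] \label{dense sets}
Let $x$ be a non-empty tuple which fits $p$, and let $D \subseteq \q$ be dense. Then there is a countable $\eta \ge \h(x)$ such that every tuple of height $\eta$ above $x$ fits some $q \le p$ in $D$.
\end{lemma}

\begin{proof}
Let $n$ be the length of $x$, and let $W$ be the set of $y \in T^{\otimes n}$ which fit no $q \le p$ in $D$. By Lemma \ref{fitting}(1), $W$ is downwards closed. If there is no such $\eta$, then $x \in W^\circ$. So $W^\circ$ is a promise, and $(C_p,\Gamma_p \cup \{ W^\circ \})$ is a condition by Lemma \ref{fitting}(2). Extend it to some $q \in D$. By Lemma \ref{fitting}(3), some element of $W^\circ$ fits $q$. This contradicts the definition of $W$.
\end{proof}

\section{Building Generic Filters} \label{Generic Filters}

Let $M$ be a model and let $\delta = M \cap \omega_1$. Then $T \cap M = T \res \delta$, and $P \cap M = P \res \delta$ for each promise $P \in M$. A \emph{branch} over $M$ is a chain $b$ in some $T^{\otimes n} \cap M$ which has an element $b \res \gamma$ of each height $\gamma < \delta$. Branches are concatenated level by level. We also allow the \emph{empty branch}, for which each $b \res \gamma$ is the empty tuple. A branch $b$ \emph{fits} a condition if $b \res \gamma$ fits it for some $\gamma < \delta$. A tuple $y$ of height $\delta$ is \emph{on top of} $b$ if $y \res \gamma = b \res \gamma$ for all $\gamma < \delta$.

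For a filter $G$ on $\q \cap M$, let $C_G = \bigcup_{r \in G} C_r$ and $\Gamma_G = \bigcup_{r \in G} \Gamma_r$. Both are subsets of $M$. To bound $G$, we need a selector for $(C_G,\Gamma_G)$, and we will find one on level $\delta$. Properties (II) and (III) require us to allow for several candidates for that level at once.

\begin{defn}
A \emph{cover} over $M$ is a function $u$ which assigns to each promise $P \in M$ a countable set $u(P)$ of branches whose union is $P \cap M$. In the \emph{canonical cover}, $u(P)$ is the set of branches which have an element of $P_\delta$ on top. (This is a cover because promises are pruned.)

Let $\vec u = \langle u_m : m \in I \rangle$ be a non-empty countable family of covers, and let $b$ be a branch. A filter $G$ on $\q \cap M$ is \emph{guided by $(b,\vec u)$} if there are branches $b^{P,m} \in u_m(P)$, for $(P,m) \in \Gamma_G \times I$, such that any concatenation of $b$ with finitely many $b^{P,m}$ having distinct indices fits every member of $G$. We omit $b$ when it is empty.
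\end{defn}

\begin{lemma}[Lower Bounds] \label{lower bounds}
Suppose that:
\begin{enumerate}
\item $G$ is guided by $(b,\vec u)$, as witnessed by the branches $b^{P,m}$;
\item $\Gamma \supseteq \Gamma_G$ is a countable set of promises;
\item each $R \in \Gamma$ has an element $a^R$ on top of some $b^{P,m}$, and different members of $\Gamma$ use different indices $(P,m)$.
\end{enumerate}
Then $q = (C_G,\Gamma)$ is a condition below every member of $G$, and any tuple $y$ on top of $b$ fits $q$. In particular, if $G$ is guided by $b$ and the canonical cover, then this is true for $\Gamma = \Gamma_G$.
\end{lemma}

\begin{proof}
List the nodes of $C_G$, the entries of the tuples $a^R$, and the entries of $y$ if it is given. We check that this list is a clique. Two nodes of $C_G$ lie in a common $C_r$. Any other pair of positions in the list involves one or two of the branches, and at most one node of $C_G$. Choose $r \in G$ so that $C_r$ contains that node, if there is one. The concatenation of the branches involved fits $r$ at some level below $\delta$. By openness, the two nodes in question are adjacent.
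\end{proof}

\begin{lemma}[Fusion] \label{fusion}
Suppose that:
\begin{enumerate}
\item $\langle M_i : i \le \rho \rangle$ is a tower, $M = M_\rho$, and $p \in \q \cap M_0$;
\item $b$ is a branch over $M$, and $b \res \gamma$ fits $p$ for some $\gamma \in M_0 \cap \omega_1$;
\item $\vec u = \langle u_m : m \in I \rangle$ is a non-empty countable family of covers over $M$.
\end{enumerate}
Then there is a filter $G$ on $\q \cap M$ which contains $p$, is guided by $(b,\vec u)$, and meets $D \cap M_i$ for all $i \le \rho$ and all dense $D \in M_i$.
\end{lemma}

\begin{proof}
We argue by induction on $\rho$. Write $\delta_i = M_i \cap \omega_1$. The inductive hypothesis has the following consequence.
\begin{enumerate}
\item[$(\dagger)$] Let $i \le j < \rho$ and $r \in \q \cap M_i$. Let $d$ be a branch over $M$ such that $d \res \gamma$ fits $r$ for some $\gamma < \delta_i$. Then there is $r' \le r$ in $M_{j+1}$ such that $d \res \delta_j$ fits $r'$, and $r'$ is a total master condition for $M_\xi$ whenever $i \le \xi \le j$.
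\end{enumerate}
To see this, apply the inductive hypothesis to $\langle M_\xi : i \le \xi \le j \rangle$, the condition $r$, the part of $d$ below $\delta_j$, and the canonical cover over $M_j$. Lemma \ref{lower bounds} then gives a condition $r'$ with the stated properties. These properties refer only to parameters in $M_{j+1}$, so by elementarity $r'$ can be found in $M_{j+1}$.

If $\rho = j+1$, apply $(\dagger)$ to $0$, $j$, $p$, and $b$. Then apply the case $\rho = 0$ to the model $M$ and the resulting condition $r'$. The filter obtained contains $r'$, so it is as required.

It remains to treat $\rho = 0$ and limit $\rho$. If $\rho = 0$, let $N_k = M$ for all $k < \omega$, and list the dense sets in $M$ as $\langle D_k : k < \omega \rangle$. If $\rho$ is a limit, fix $0 = i_0 < i_1 < \cdots$ cofinal in $\rho$, with $i_k$ a successor for $k > 0$, and let $N_k = M_{i_k}$. In either case, list all pairs $(P,m)$, where $P \in M$ is a promise and $m \in I$, in an $\omega$-sequence in which each pair occurs infinitely often.

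We construct decreasing conditions $p_k \in N_k$, branches $d_k$ over $M$, and countable ordinals $\gamma_k \in N_k$ such that $d_k \res \gamma_k$ fits $p_k$. Begin with $p_0 = p$, $d_0 = b$, and $\gamma_0$ as in (2). Stage $k$ has two steps.

\emph{Step 1.} We find $p_{k+1} \le p_k$ and $\eta$, both in $N_{k+1}$, such that $d_k \res \eta$ fits $p_{k+1}$. If $\rho$ is a limit, apply $(\dagger)$ to $p_k$ and $d_k$ with $i = i_k$ and $j+1 = i_{k+1}$, and let $\eta = \delta_j$. If $\rho = 0$, apply Lemma \ref{dense sets} to $d_k \res \gamma_k$, $p_k$, and $D_k$. By elementarity it provides an ordinal $\eta \in M$. As $d_k \res \eta \in M$, elementarity also provides $p_{k+1} \le p_k$ in $D_k \cap M$ such that $d_k \res \eta$ fits $p_{k+1}$. (If $d_k$ is empty, take any $p_{k+1} \le p_k$ in $D_k \cap M$ and let $\eta = 0$.)

\emph{Step 2.} Let $(P,m)$ be the $k$th pair. Suppose that $P \in \Gamma_{p_{k+1}}$ and that $b^{P,m}$ has not yet been defined. By Lemma \ref{fitting}(3) and elementarity, there is $a \in P \cap N_{k+1}$ such that $(d_k \res \eta) \cat a$ fits $p_{k+1}$. Choose $b^{P,m} \in u_m(P)$ containing $a$. Let $d_{k+1} = d_k \cat b^{P,m}$ and $\gamma_{k+1} = \max(\eta,\h(a))$. By Lemma \ref{fitting}(1), $d_{k+1} \res \gamma_{k+1}$ fits $p_{k+1}$. In all other cases, let $d_{k+1} = d_k$ and $\gamma_{k+1} = \eta$.

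Let $G = \{ r \in \q \cap M : p_k \le r \text{ for some } k \}$. By Step 1, and by continuity of the tower when $\rho$ is a limit, $G$ meets all of the required sets. By Step 2, $b^{P,m}$ is defined for every $(P,m) \in \Gamma_G \times I$. The branch $b$ and any finitely many of the $b^{P,m}$ occur as separate blocks of $d_k$ for all large $k$. By Lemma \ref{fitting}(1), their concatenation fits every member of $G$.
\end{proof}

\begin{thm} \label{properties}
$\q$ is $(<\!\omega_1)$-proper, is Dee-complete, and has the $\omega_2$-p.i.c.
\end{thm}

\begin{proof}
(I) Given a tower and $p \in \q \cap M_0$, apply Lemma \ref{fusion} with the empty branch and the canonical cover. By Lemma \ref{lower bounds}, the resulting filter has a lower bound. This bound extends $p$ and is a total master condition for every model of the tower.

(II) A cover $u$ over $M$ is coded by a subset of $M$, namely the set of $(P,k,a)$ such that $a$ lies on the $k$th branch in an enumeration of $u(P)$. A choice of one branch for each promise in $\Gamma_G$ is coded similarly. Whether a tuple in $M$ fits a condition in $M$ is correctly decided in $M$. So there is a second order formula $\psi(G,u)$ which says: if $u$ codes a cover, then $G$ is guided by that cover. Any countably many of the sets $A_u$ have a common element, by Lemma \ref{fusion} with $\rho = 0$, since a filter guided by a family of covers is guided by each of them. If $u$ codes the canonical cover, then every member of $A_u$ has a lower bound by Lemma \ref{lower bounds}.

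(III) Let $h : M \to N$ and $p$ be given. The two models have the same intersection $\delta$ with $\omega_1$, and $h$ fixes $\q$, $T$, $E$, and every node of $T \res \delta$. Therefore $h(r) = (C_r,h[\Gamma_r])$ for each $r \in \q \cap M$. Also, for each promise $P \in M$, $h(P)$ is a promise and
\[
h(P) \res \delta = h(P) \cap N = h[P \cap M] = P \cap M.
\]
Let $u_0$ be the canonical cover over $M$. Let $u_1(P)$ be the set of branches which have an element of $h(P)_\delta$ on top. By the displayed equation, $u_1$ is a cover as well.

By Lemma \ref{fusion}, fix $G \in \Gen(M,p)$ which is guided by $\langle u_0, u_1 \rangle$. Apply Lemma \ref{lower bounds} to $\Gamma = \Gamma_G \cup h[\Gamma_G]$, using the index $(P,0)$ for $P \in \Gamma_G$ and the index $(P,1)$ for $h(P) \in \Gamma \setminus \Gamma_G$. The condition $q = (C_G,\Gamma)$ is below every member of $G$ and of $h[G]$. These filters are generic over $M$ and $N$ respectively. So $q$ extends $p$ and $h(p)$, is generic for both models, and forces that $\dot G \cap M = G$ and $\dot G \cap N = h[G]$.
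\end{proof}

\section{The Iteration} \label{Iteration}

\begin{proof}[Proof of Theorem \ref{main 3}]
Start with a model of $2^\omega = \omega_1$ and $2^{\omega_1} = \omega_2$. We define a countable support iteration $\langle \p_\xi, \dot\q_\xi : \xi < \omega_2 \rangle$ with limit $\p$. At stage $\xi$, a bookkeeping function provides a $\p_\xi$-name for a pair $(T,E)$. If, in the extension by $\p_\xi$, $E$ is an open graph on the $\omega_1$-tree $T$ and no $T^{\otimes n}$ has an independent subtree, then we force with $\q(T,E)$. Otherwise we use the trivial forcing.

By Theorems \ref{iteration theorem} and \ref{properties}, $\p$ and its initial segments are proper, add no reals, and are $\omega_2$-c.c. In particular, \CH\ holds in the final model. Each iterand has size at most $2^{\omega_1}$. So the usual count shows inductively that for $\xi < \omega_2$, $\p_\xi$ has a dense subset of size at most $\omega_2$ and, up to equivalence, only $\omega_2$ many names for subsets of $\omega_1$. By the chain condition, every subset of $\omega_1$ in the final model appears at some stage before $\omega_2$. We can therefore arrange that every pair $(T,E)$ in the final model, where $T$ has underlying set $\omega_1$, is considered at some stage.

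If $E$ is an open graph on the $\omega_1$-tree $T$, then at that stage either some $T^{\otimes n}$ has an independent subtree, or we add an uncountable clique by Lemma \ref{generic clique}. As $\omega_1$ is preserved, either object keeps its properties in the final model. So $(*)$ holds there.
\end{proof}

Theorem \ref{main 1} now follows from Proposition \ref{lines compatible}, and Theorem \ref{main 2} from Proposition \ref{ultrafilter}.

\section{Further Remarks and Open Problems} \label{Remarks}

Since $\q(T,E)$ is proper, Lemma \ref{generic clique} also shows that the Proper Forcing Axiom implies $(*)$. On the other hand, $\textsf{MA}_{\omega_1}$ does not imply $(*)$, by Proposition \ref{lines compatible} and the models of \cite{polymeris, MT}.

In the models of \cite{KM}, all Aronszajn trees are special. Our argument makes no use of this, although it can be arranged by including Shelah's specializing posets \cite[Ch.\ V, Sec.\ 6]{shelahbook} in the iteration. We do not know whether it is automatic.

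\begin{probnumber}
Does $(*)$ imply that every Aronszajn tree is special?
\end{probnumber}

We have not treated the variants in the presence of a Suslin tree which are announced in \cite[Sec.\ 17]{KM}. Nor does our argument settle the question, raised there, of whether \CH\ is consistent with every Aronszajn line containing a Countryman line.

\end{document}
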